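\documentclass[twoside,10pt]{article}
\usepackage[hmargin=0.9in,height=9.3in]{geometry}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\oX}{\overline X}
\newcommand{\oY}{\overline Y}
\newcommand{\oZ}{\overline Z}
\newcommand{\hY}{\widehat Y}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tK}{\widetilde K}
\newcommand{\wg}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\smallskip\noindent{\bf Proof:} }
\newcommand{\step}[1]{\smallskip\noindent{\bf #1)} }
\newcommand{\eop}{\hfill$\Box$\medskip}

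\begin{document}

\title{\bf Sharp Convergence Rates for Lipschitz and Quadratic\\ Reflected BSDEs with Unbounded Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact order of convergence of the backward Euler scheme for a Markovian reflected backward
stochastic differential equation (RBSDE) whose generator depends on the $z$-variable. For a time step $\D$,
the error is of order $\D^{1/2}$ in $Y$ and of order $\D^{1/4}$ in $Z$, and neither exponent can be improved.
All data, the obstacle included, are merely Lipschitz. The diffusion may be degenerate and the generator
need not be convex. For $z$-dependent generators the order $1/2$ was previously available only when the obstacle
has Lipschitz second derivatives. We then obtain the same rates for generators with quadratic growth in $z$
and unbounded obstacles. As consequences we get the optimal path regularity of $Z$, nearly optimal stopping
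rules for $g$-evaluations, and an error bound for the associated obstacle problem.
\end{abstract}

\medskip\noindent{\bf Keywords:} Reflected backward stochastic differential equations, Euler scheme, rate of
convergence, path regularity, quadratic generator, optimal stopping for $g$-evaluations, obstacle problems.

\tableofcontents

\section{Introduction}

Let $X$ be the diffusion
\begin{equation}\label{SDE}
X_t=x+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dB_s .
\end{equation}
Our object is the solution $(Y,Z,K)$ of the reflected backward stochastic differential equation (RBSDE)
\begin{equation}\label{RBSDE}
l(t,X_t)\le Y_t=h(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)\,ds+K_T-K_t-\int_t^T Z_s\,dB_s,\qquad t\in[0,T],
\end{equation}
in which the continuous increasing process $K$ obeys the flat-off condition
\begin{equation}\label{flat}
\int_0^T\big(Y_t-l(t,X_t)\big)\,dK_t=0 .
\end{equation}
These equations go back to \cite{EKPPQ}. They describe optimal stopping under a nonlinear expectation, and they
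represent solutions of obstacle problems for semi-linear parabolic PDEs. For generators with quadratic growth
in $z$ the theory was developed in \cite{KLQT} for bounded obstacles, and by Bayraktar and Yao \cite{BY} for unbounded ones.

The solution is rarely explicit, and the usual way to compute it is the following dynamic programming recursion.
Let $\D=T/n$, $t_i=i\D$, $E_i=E[\,\cdot\,|\cF_{t_i}]$, and let $(\oX_i)$ be the Euler scheme for \eqref{SDE}. Start from $\oY_n=h(\oX_n)$ and set
\begin{equation}\label{scheme}
\hY_i=E_i[\oY_{i+1}],\qquad \oZ_i=\frac1\D E_i\big[\oY_{i+1}(B_{t_{i+1}}-B_{t_i})\big],\qquad
\oY_i=l(t_i,\oX_i)\vee\big(\hY_i+\D f(t_i,\oX_i,\hY_i,\oZ_i)\big).
\end{equation}
We ask how fast \eqref{scheme} converges. The main earlier results on this scheme and its variants are as follows.

\step{1} Without an obstacle, \cite{Zhang} and \cite{BT} proved that the order is $1/2$ for Lipschitz data. The key is
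Zhang's path regularity theorem: the squared $L^2(dt\otimes dP)$-distance from $Z$ to the adapted step processes on the grid is $O(\D)$.

\step{2} With a Lipschitz obstacle the order $1/2$ for $Y$ persists as long as $f$ does not depend on $z$; see \cite{BP} and \cite{BT}.
In that case no information on $Z$ is needed.

\step{3} For generators that depend on $z$, \cite{MZ} obtained the order $1/4$ when $\sigma$ is uniformly elliptic and the
obstacle is of class $C^{1,2}$. Then \cite{BC} removed the ellipticity and obtained the order $1/4$ for obstacles with a Lipschitz gradient.
It also reached the order $1/2$ for $Y$ when $\sigma$ is smoother and the obstacle has Lipschitz second derivatives, which excludes put and call payoffs.
For a penalized scheme, \cite{GW} obtained the order $3/8$ under additional regularity assumptions.

\step{4} Quadratic BSDEs without an obstacle were discretized in \cite{IdR}, \cite{Richou} and \cite{CR}. Quadratic RBSDEs
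with bounded data were discretized in \cite{SLT}.

\smallskip
Thus, to the best of our knowledge, it has remained open since \cite{MZ} whether an obstacle really slows down the convergence of $Y$ under
the natural Lipschitz assumptions. We show that it does not. Theorem \ref{thm:main} states that
\[
\Big\|\max_i|Y_{t_i}-\oY_i|\Big\|_{p}\le C\D^{1/2},\qquad
\Big(E\sum_i\int_{t_i}^{t_{i+1}}|Z_t-\oZ_i|^2dt\Big)^{1/2}\le C\D^{1/4},
\]
with no ellipticity, no convexity and no smoothness beyond Lipschitz continuity. Theorem \ref{thm:quad} gives the same
bounds for quadratic generators and unbounded Lipschitz obstacles. Proposition \ref{prop:sharp} shows that both exponents are optimal.

The last proposition also explains why a new method is needed. If the obstacle has a concave kink, then $Z$ can be at distance
$c\D^{1/4}$ from every adapted step process. So an argument that bounds the error in $Y$ by the path regularity of $Z$ cannot pass the order $1/4$.
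We prove instead that the errors made in $f(Z)$ on different time steps cancel. The starting point is that the value functions of the scheme are
Lipschitz and, up to $O(\D)$ per step, supersolutions of a linear equation. This property is robust enough to survive a shift of the state in the directions of the
noise (Lemma \ref{lem:defect}). A summation over dyadic time scales then bounds, in $L^1$, the third derivatives of the value functions in those directions
(Lemma \ref{lem:third}). With this bound the quadrature error becomes a telescoping sum (Proposition \ref{prop:quad}).
Freezing coefficients at dyadic scales is the classical device of Schauder theory, and the telescoping comes from
the Euler--Maclaurin formula. For quadratic generators we bound $Z$ with BMO estimates, as is done for BSDEs in \cite{IdR} and, with unbounded data, in \cite{BR}.

We study only the time discretization, so the conditional expectations in \eqref{scheme} are taken to be exact. Obstacles of superlinear growth,
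which \cite{BY} allows, are not covered.

\subsection{Notation and Preliminaries}

Let $B$ be a $d$-dimensional Brownian motion with augmented filtration $(\cF_t)$, and let $X$ take values in $\R^k$. Matrices carry the Euclidean norm.
We write $\|\cdot\|_p$ for the norm of $L^p(P)$, $A_*=\sup_t|A_t|$ for a process $A$, and
\[
\wg{x}=(1+|x|^2)^{1/2},\qquad \e=\sqrt\D,\qquad G_i=(B_{t_{i+1}}-B_{t_i})/\e .
\]
The Euler scheme is given by $\oX_0=x$ and
\[
\oX_{i+1}=\oX_i+\D b_i+\e\sigma_iG_i,\qquad\text{where } b_i=b(t_i,\oX_i),\quad\sigma_i=\sigma(t_i,\oX_i).
\]
We denote by $\oX^{j,y}$ the same chain started from $y$ at index $j$. The centered Gaussian law on $\R^d$ with covariance $sI$, and
its density, are denoted by $\gamma_s$. In particular $\gamma_0$ is the Dirac mass at $0$.

\subsection{Reflected BSDEs}

Fix $\kappa>0$. The following is assumed throughout.

\smallskip\noindent{\bf (H1)} Each of $\varphi=b,\sigma,l$ satisfies $|\varphi(t,x)-\varphi(t',x')|\le\kappa(|t-t'|^{1/2}+|x-x'|)$. The function $h$ is $\kappa$-Lipschitz
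and $l(T,\cdot)\le h$. The values of $b,\sigma,l,h,f$ at the origin are bounded by $\kappa$.

\smallskip\noindent Except in Section \ref{sec:quad}, we also assume

\smallskip\noindent{\bf (H2)} $|f(t,x,y,z)-f(t',x',y',z')|\le\kappa\big(|t-t'|^{1/2}+|x-x'|+|y-y'|+|z-z'|\big)$.

\smallskip\noindent The letter $C$ stands for a constant that depends only on $\kappa,d,k$ and an upper bound for $T$. We write $C_p$ if it also depends on $p$.
By \cite{EKPPQ}, under (H1) and (H2) the RBSDE has a unique square-integrable solution, and
\begin{equation}\label{apriori}
E\Big[Y_*^2+\int_0^T|Z_t|^2dt+K_T^2\Big]\le C\wg{x}^2 .
\end{equation}

\section{A Priori Estimates for the Scheme}

We first recall the standard bounds for the forward chain; see \cite{KP}. Let $\tX_t=\oX_i+b_i(t-t_i)+\sigma_i(B_t-B_{t_i})$ for $t\in[t_i,t_{i+1}]$.
For $p\ge2$ and $j+m\le n$,
\begin{equation}\label{euler}
\Big\|\max_{i\ge j}\wg{\oX^{j,y}_i}\Big\|_p\le C_p\wg{y},\qquad \|\oX^{j,y}_{j+m}-y\|_p\le C_p\sqrt{m\D}\,\wg{y},\qquad
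\|(X-\tX)_*\|_p\le C_p\,\e\wg{x}.
\end{equation}
The first two bounds, (H1) and the It\^o isometry give
\begin{equation}\label{freeze}
\big\|\oX^{j,y}_{j+m}-y-\sigma(t_j,y)(B_{t_{j+m}}-B_{t_j})\big\|_2\le Cm\D\wg{y}.
\end{equation}

Put $f_i=f(t_i,\oX_i,\hY_i,\oZ_i)$ and $\lambda_i=\oY_i-\hY_i-\D f_i$ for $i<n$. Then $\lambda_i\ge0$, and $\lambda_i>0$ only if $\oY_i=l(t_i,\oX_i)$.

\begin{prop}\label{prop:scheme}
We have $\oY_i=u_i(\oX_i)$ for deterministic functions $u_i$ that satisfy
\begin{gather}
|u_i(y)-u_i(y')|\le C|y-y'|,\qquad |u_i(y)|\le C\wg{y},\label{lip}\\
u_j(y)\ge E\big[u_{j+m}(\oX^{j,y}_{j+m})\big]-Cm\D\wg{y},\qquad j+m\le n.\label{super}
\end{gather}
Moreover
\begin{equation}\label{bounds}
|\hY_i|+|\oZ_i|+|f_i|\le C\wg{\oX_i},\qquad \lambda_i\le C\e\wg{\oX_i}.
\end{equation}
\end{prop}

\pf The functions $u_i$ exist by the Markov property. Let $\chi=\oX^{i,y}_{i+1}$ and $\chi'=\oX^{i,y'}_{i+1}$. Linearizing $f$ in its last two variables,
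we see that the continuation values $\hY_i+\D f_i$ at $y$ and at $y'$ differ by at most
\[
\Big|E\big[(u_{i+1}(\chi)-u_{i+1}(\chi'))(1+a\D+\e\beta\cdot G_i)\big]\Big|+\kappa\D|y-y'|,
\]
where $a$ and $\beta$ are deterministic and bounded by $\kappa$. Since $\|1+a\D+\e\beta\cdot G_i\|_2\le1+C\D$ and $\|\chi-\chi'\|_2\le(1+C\D)|y-y'|$,
\[
\mathrm{Lip}(u_i)\le\kappa\vee\big((1+C\D)\mathrm{Lip}(u_{i+1})+\kappa\D\big).
\]
This gives the first bound in \eqref{lip}. The second is proved in the same way, comparing $f$ with $f(t_i,y,0,0)$ and using $\|\wg{\chi}\|_2\le(1+C\D)\wg{y}$.

Next, $\oZ_i=\e^{-1}E_i\big[(u_{i+1}(\oX_{i+1})-u_{i+1}(\oX_i+\D b_i))G_i\big]$. So \eqref{lip} yields the first bound in \eqref{bounds}.
Since $u_{i+1}\ge l(t_{i+1},\cdot)$, we have $\hY_i\ge l(t_i,\oX_i)-C\e\wg{\oX_i}$, which yields the second. Finally, \eqref{super} follows by
iterating $\oY_i\ge E_i[\oY_{i+1}]-C\D\wg{\oX_i}$. \eop

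\section{Regularity in the Directions of the Noise}

Since $\sigma$ may be degenerate, there is no smoothing in the state space. We therefore look at $u_j$ only in the directions spanned by the columns of $\sigma_i$.
For $i\le j\le n$ define
\[
U_{i,j}(w)=u_j(\oX_i+\e\sigma_iw),\qquad w\in\R^d .
\]
This is an $\cF_{t_i}$-measurable random function with Lipschitz constant at most $C\e\wg{\oX_i}$. For $m\ge1$ and $i+2m\le n$, let
\[
D_{i,m}=U_{i,i+m}-\gamma_m*U_{i,i+2m}.
\]
It measures how far these functions are from solving the heat equation over $m$ steps. At a single point $D_{i,m}$ may be of size $\sqrt{m\D}$.
The next lemma says that on average it is of size $m\D$.

\begin{lemm}\label{lem:defect}
For all $j$, all $m\ge1$ and all $w\in\R^d$,
\[
E_j\sum_{i=j}^{n-2m}|D_{i,m}(w)|\le Cm\Big(1+\frac{|w|}{\sqrt m}\Big)\wg{\oX_j}.
\]
\end{lemm}

\pf Put $\omega=1+|w|/\sqrt m$. We use repeatedly that $\e|w|\le\sqrt{m\D}\,\omega\le C\omega$.

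\step{1} Condition on $\cF_{t_i}$ and let $y=\oX_i+\e\sigma_iw$. Then
\[
\wg{y}\le C\omega\wg{\oX_i},\qquad |\sigma(t_{i+m},y)-\sigma_i|\le C\sqrt{m\D}\,\omega\wg{\oX_i}.
\]
By \eqref{freeze}, the chain started from $y$ at index $i+m$ is, after $m$ steps, within $Cm\D\omega\wg{\oX_i}$ of
$y+\sigma_i(B_{t_{i+2m}}-B_{t_{i+m}})$ in conditional $L^2$-norm. The conditional mean of $u_{i+2m}$ at the latter point is $\gamma_m*U_{i,i+2m}(w)$. Hence \eqref{super} and \eqref{lip} give
\begin{equation}\label{Dlower}
D_{i,m}(w)\ge-Cm\D\omega\wg{\oX_i}.
\end{equation}

\step{2} We can also realize $\gamma_m$ by the preceding Brownian increment:
\[
\gamma_m*U_{i,i+2m}(w)=E_i\Big[u_{i+2m}\big(\oX_i+\sigma_i(B_{t_{i+m}}-B_{t_i})+\e\sigma_iw\big)\Big].
\]
By \eqref{freeze} and \eqref{euler}, the argument of $u_{i+2m}$ is within $C(m\D+\e|w|\sqrt{m\D})\wg{\oX_i}=Cm\D\omega\wg{\oX_i}$ of
$\oX_{i+m}+\e\sigma_{i+m}w$ in conditional $L^2$-norm. With $a_i=U_{i,i+m}(w)$ it follows that
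\[
D_{i,m}(w)\le a_i-E_i[a_{i+m}]+Cm\D\omega\wg{\oX_i}.
\]
In view of \eqref{Dlower}, the same bound holds for $|D_{i,m}(w)|$ with a larger $C$. Apply $E_j$ and sum over $i$. At most $2m$ of the terms $E_j[a_i]$ survive, and each is
bounded by $C\omega\wg{\oX_j}$. The error terms add up to at most $Cnm\D\omega\wg{\oX_j}$, and $n\D=T$. \eop

\begin{lemm}\label{lem:third}
For all $j$, all $s\in(0,2]$ and all $w\in\R^d$,
\[
E_j\sum_{i=j}^{n-1}\big|\nabla(\gamma_s-\gamma_1)*U_{i,i+1}(w)\big|\le Cs^{-1/2}(1+|w|)\wg{\oX_j}.
\]
\end{lemm}

\pf Let $\psi_m=\nabla(\gamma_{s+m-1}-\gamma_m)$ for $m\ge1$. Then $\int\psi_m=0$, $\psi_m*\gamma_m=\psi_{2m}$, and
\begin{equation}\label{kernel}
\int_{\R^d}|\psi_m(v)|\Big(1+\frac{|v|}{\sqrt m}\Big)dv\le Cs^{-1/2}m^{-3/2}.
\end{equation}
For $m=1$ this follows by bounding the two terms separately. For $m\ge2$ it follows by scaling from $\psi_m=\int_m^{s+m-1}\partial_r\nabla\gamma_r\,dr$.

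By the definition of $D_{i,m}$, we have $\psi_m*U_{i,i+m}=\psi_m*D_{i,m}+\psi_{2m}*U_{i,i+2m}$. Let $m_i$ be the largest power of $2$ not exceeding $n-i$. Iterating from $m=1$,
\begin{equation}\label{dyadic}
\psi_1*U_{i,i+1}=\sum_{m\in\{1,2,4,\dots\},\ i+2m\le n}\psi_m*D_{i,m}\;+\;\psi_{m_i}*U_{i,i+m_i}.
\end{equation}
Lemma \ref{lem:defect} and \eqref{kernel} show that
\[
E_j\sum_{i=j}^{n-2m}|\psi_m*D_{i,m}(w)|\le Cs^{-1/2}m^{-1/2}(1+|w|)\wg{\oX_j},
\]
which is summable over the powers of $2$. Since $\int\psi_{m_i}=0$, the last term in \eqref{dyadic} is bounded by
\[
C\e\wg{\oX_i}\int|\psi_{m_i}(v)|\,|v|\,dv\le \frac{C\e s^{-1/2}}{n-i}\wg{\oX_i}.
\]
It remains to note that $\e\sum_{i<n}(n-i)^{-1}\le2\e\sqrt n\le C$. \eop

We now apply these bounds to the process $\tZ$ defined by the martingale representations
\[
\oY_{i+1}=\hY_i+\int_{t_i}^{t_{i+1}}\tZ_t\,dB_t .
\]
Let $U_i'(w)=u_{i+1}(\oX_i+\D b_i+\e\sigma_iw)$, so that $\oY_{i+1}=U'_i(G_i)$. For $\theta\in[0,1)$ let $W_{i,\theta}=(B_{t_i+\theta\D}-B_{t_i})/\e$, which is independent of $\cF_{t_i}$ and has law $\gamma_\theta$.
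By It\^o's formula and a Gaussian integration by parts,
\begin{equation}\label{Zformula}
\tZ_{t_i+\theta\D}=\e^{-1}\nabla\gamma_{1-\theta}*U_i'(W_{i,\theta}),\qquad \oZ_i=\e^{-1}\nabla\gamma_1*U_i'(0)=E_i[\tZ_{t_i+\theta\D}].
\end{equation}
We compare these quantities with the random functions
\[
V_i=\e^{-1}\nabla\gamma_1*U_{i,i+1},\qquad i<n.
\]
By \eqref{lip} there is a constant $C_0$ such that
\begin{equation}\label{C0}
|\tZ_{t_i+\theta\D}|\vee|\oZ_i|\vee|V_i(w)|\le C_0\wg{\oX_i}.
\end{equation}

\begin{lemm}\label{lem:V}
For all $j$ and all $w\in\R^d$,
\begin{gather}
E_j\sum_{i=j}^{n-1}\Big(|\oZ_i-V_i(0)|+\int_0^1|\tZ_{t_i+\theta\D}-V_i(W_{i,\theta})|\,d\theta\Big)\le C\e^{-1}\wg{\oX_j},\label{V1}\\
E_j\sum_{i=j}^{n-2}|V_i(w+G_i)-V_{i+1}(w)|\le C\e^{-1}(1+|w|)\wg{\oX_j}.\label{V2}
\end{gather}
\end{lemm}

\pf We have $|U_i'-U_{i,i+1}|\le C\D\wg{\oX_i}$ and $\int|\nabla\gamma_s|\le Cs^{-1/2}$. So \eqref{Zformula} gives $|\oZ_i-V_i(0)|\le C\e\wg{\oX_i}$ and
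\[
|\tZ_{t_i+\theta\D}-V_i(W_{i,\theta})|\le C\e(1-\theta)^{-1/2}\wg{\oX_i}+\e^{-1}\big|\nabla(\gamma_{1-\theta}-\gamma_1)*U_{i,i+1}(W_{i,\theta})\big|.
\]
Integrate the bound of Lemma \ref{lem:third}, with $s=1-\theta$, against $\gamma_\theta(dw)\,d\theta$. Since $n\e=T/\e$, we obtain \eqref{V1}.

For \eqref{V2}, observe that
\[
|U_{i,i+2}(v+G_i)-U_{i+1,i+2}(v)|\le C|\D b_i+\e(\sigma_{i+1}-\sigma_i)v|\le C\D(1+|G_i|)(1+|v|)\wg{\oX_i}.
\]
Together with $U_{i,i+1}=D_{i,1}+\gamma_1*U_{i,i+2}$, this yields
\begin{align*}
\e|V_i(w+G_i)-V_{i+1}(w)|\le{}&|\nabla\gamma_1*D_{i,1}(w+G_i)|+|\nabla(\gamma_2-\gamma_1)*U_{i+1,i+2}(w)|\\
&+C\D(1+|G_i|)(1+|w|)\wg{\oX_i}.
\end{align*}
Apply $E_j$ and sum over $i$. The first term is handled by Lemma \ref{lem:defect} with $m=1$, as $G_i$ is independent of $\cF_{t_i}$. The second is handled by
Lemma \ref{lem:third} with $s=2$. \eop

\section{A Quadrature Estimate}

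This section contains the cancellation on which the main theorem rests. We need two elementary lemmas, which are proved in the Appendix.

\begin{lemm}\label{lem:nu}
There is a signed measure $\nu$ on $\R^d$, depending only on $d$, such that $\int(1+|w|)\,|\nu|(dw)<\infty$ and
\[
\int_0^1\gamma_\theta\,d\theta-\gamma_0=\nu*\gamma_1-\nu .
\]
\end{lemm}

\begin{lemm}[Garsia--Neveu]\label{lem:garsia}
Let $p>1$, and let $e_i\in L^p$ be non-negative and $\cF_{t_i}$-measurable for $0\le i<n$. If $\Xi\ge0$ and $E_j\sum_{i\ge j}e_i\le E_j[\Xi]$ for all $j$, then $\|\sum_ie_i\|_p\le p\|\Xi\|_p$.
\end{lemm}

\begin{prop}\label{prop:quad}
Let $F(t,x,y,z)$ satisfy (H2) with some constant $\kappa'$, and let $|F(0,0,0,0)|\le\kappa'$. Put $F_i(z)=F(t_i,\oX_i,\hY_i,z)$ and
\[
r_i=\int_{t_i}^{t_{i+1}}\big(F_i(\tZ_t)-F_i(\oZ_i)\big)\,dt .
\]
Then, for $p\ge2$ and with $C_p$ depending also on $\kappa'$,
\[
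\Big\|\max_{j\le n}\Big|\sum_{i<j}E_i[r_i]\Big|\,\Big\|_p+\Big\|\max_{j\le n}\Big|\sum_{i<j}r_i\Big|\,\Big\|_p\le C_p\,\e\wg{x}.
\]
\end{prop}

\pf Let $\Phi_i(w)=F_i(V_i(w))$ and $\Psi_i=\int\Phi_i\,d\nu$ for $i<n$, and let $\Psi_n=0$. By \eqref{bounds} and \eqref{C0},
\begin{equation}\label{crude}
|\Phi_i(w)|+|\Psi_i|+\D^{-1}|r_i|\le C\wg{\oX_i}.
\end{equation}
Define $\cF_{t_i}$-measurable variables $e_i$ by
\begin{equation}\label{edef}
E_i[r_i]=\D\big(E_i[\Psi_{i+1}]-\Psi_i\big)+e_i .
\end{equation}

\step{1} We claim that
\begin{equation}\label{eclaim}
E_j\sum_{i=j}^{n-1}|e_i|\le C\e\wg{\oX_j}.
\end{equation}
By \eqref{crude}, the term $i=n-1$ is at most $C\D\wg{\oX_{n-1}}$ and causes no difficulty. For $i\le n-2$ we make two replacements.

First we replace $\tZ_{t_i+\theta\D}$ by $V_i(W_{i,\theta})$, and $\oZ_i$ by $V_i(0)$. By \eqref{V1}, this adds at most $C\D\e^{-1}\wg{\oX_j}=C\e\wg{\oX_j}$ to the left side of \eqref{eclaim}.
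By Lemma \ref{lem:nu}, it turns $E_i[r_i]$ into
\[
\D\Big(\int_0^1\!\!\int\Phi_i\,d\gamma_\theta\,d\theta-\Phi_i(0)\Big)=\D\Big(E_i\int\Phi_i(w+G_i)\,\nu(dw)-\Psi_i\Big).
\]
Next we replace $\Phi_i(w+G_i)$ by $\Phi_{i+1}(w)$, which produces the first term on the right side of \eqref{edef}. The error is
\[
|\Phi_i(w+G_i)-\Phi_{i+1}(w)|\le\kappa'\Big(\e+|\oX_{i+1}-\oX_i|+|\hY_{i+1}-\hY_i|+|V_i(w+G_i)-V_{i+1}(w)|\Big).
\]
Note that $\hY_{i+1}-\hY_i=(\oY_{i+1}-\hY_i)-\D f_{i+1}-\lambda_{i+1}$. So, by Proposition \ref{prop:scheme}, the first three terms have conditional mean at most
$C\e\wg{\oX_i}$. The fourth is controlled by \eqref{V2}. As $|\nu|$ has a finite first moment, this replacement also adds at most $C\e\wg{\oX_j}$. This proves \eqref{eclaim}.

\step{2} Lemma \ref{lem:garsia}, with $\Xi=C\e\max_i\wg{\oX_i}$, gives $\|\sum_i|e_i|\|_p\le C_p\e\wg{x}$. By \eqref{edef},
\[
\sum_{i<j}E_i[r_i]=\D(\Psi_j-\Psi_0)-\D\sum_{i<j}\big(\Psi_{i+1}-E_i[\Psi_{i+1}]\big)+\sum_{i<j}e_i .
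\]
The middle sum, multiplied by $\D$, is a martingale in $j$, and so is $\sum_{i<j}(r_i-E_i[r_i])$. By \eqref{crude}, the increments of both are bounded by $C\D\max_i\wg{\oX_i}$.
The Burkholder--Davis--Gundy inequality bounds their maximal functions in $L^p$ by $C_p\D\sqrt n\,\wg{x}\le C_p\e\wg{x}$. The result follows. \eop

\begin{cor}\label{cor:Ztilde}
$\displaystyle E\sum_{i<n}\int_{t_i}^{t_{i+1}}|\tZ_t-\oZ_i|^2dt\le C\e\wg{x}^2$.
\end{cor}

\pf The function $F(x,z)=\big(|z|^2/\wg{x}\big)\wedge\big(C_0^2\wg{x}\big)$ is Lipschitz. By \eqref{C0} and \eqref{Zformula}, for this $F$ we have
\[
E_i[r_i]=\wg{\oX_i}^{-1}E_i\int_{t_i}^{t_{i+1}}|\tZ_t-\oZ_i|^2dt\ge0 .
\]
So the expression to be estimated is at most $\|\max_i\wg{\oX_i}\|_2\,\|\sum_iE_i[r_i]\|_2$, and Proposition \ref{prop:quad} applies. \eop

\section{Rate of Convergence}

\begin{thm}\label{thm:main}
Assume (H1) and (H2). For every $n\ge1$, $x\in\R^k$ and $p\ge2$,
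\begin{gather}
\Big\|\max_{0\le i\le n}|Y_{t_i}-\oY_i|\Big\|_p\le C_p\wg{x}\,\D^{1/2},\label{Yrate}\\
E\sum_{i<n}\int_{t_i}^{t_{i+1}}|Z_t-\oZ_i|^2dt\le C\wg{x}^2\D^{1/2}.\label{Zrate}
\end{gather}
\end{thm}

\pf We may assume that $p>2$. Write $L_t=l(t,X_t)$.

\step{1} We first interpolate the scheme. For $t\in[t_i,t_{i+1})$ put
\[
\tilde f_t=f_i,\qquad \tY_t=E[\oY_{i+1}|\cF_t]+(t_{i+1}-t)f_i .
\]
Put also $\tY_T=\oY_n$ and $\tK_t=\sum_{1\le i<n}\lambda_i\one_{\{t_i\le t\}}$. The process $\tY$ is right-continuous. It satisfies $\tY_{t_i}=\oY_i-\lambda_i$ for $i<n$, $\tY_{t_i-}=\oY_i$ for $i\ge1$, and
\begin{equation}\label{interp}
d\tY_t=-\tilde f_t\,dt-d\tK_t+\tZ_t\,dB_t .
\end{equation}

\step{2} Next we check that $(\tY,\tZ,\tK)$ almost solves the RBSDE. Let
\[
\rho_t=\int_0^t\big(\tilde f_s-f(s,X_s,\tY_s,\tZ_s)\big)\,ds .
\]
On $[t_i,t_{i+1})$, add and subtract $f(t_i,\oX_i,\hY_i,\tZ_s)$ in the integrand. The integral of $f_i-f(t_i,\oX_i,\hY_i,\tZ_s)$ over complete intervals is controlled by
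Proposition \ref{prop:quad} with $F=f$. An incomplete interval contributes at most $C\D\max_i\wg{\oX_i}$. The remaining part of the integrand is bounded by
$\kappa(\e+|X_s-\oX_i|+|\tY_s-\hY_i|)$. Since $\tY_s-\hY_i=\int_{t_i}^s\tZ\,dB+(t_{i+1}-s)f_i$, its $L^p$-norm is at most $C_p\e\wg{x}$ for each $s$. Therefore
\begin{equation}\label{rho}
\|\rho_*\|_p\le C_p\e\wg{x}.
\end{equation}
For $t\in[t_i,t_{i+1})$ we also have
\[
\tY_t\ge E[l(t_{i+1},\oX_{i+1})|\cF_t]-C\D\wg{\oX_i}\ge l(t,\tX_t)-C\e\wg{\oX_i}.
\]
So the random variable $\eta=C\big((X-\tX)_*+\e\max_i\wg{\oX_i}\big)$, with $C$ large enough, satisfies $\|\eta\|_p\le C_p\e\wg{x}$ and
\begin{equation}\label{eta}
\tY\ge L-\eta\ \text{ on }[0,T),\qquad |\tY_T-h(X_T)|\le\eta,\qquad \oY_i\le L_{t_i}+\eta\ \text{ on }\{\lambda_i>0\},\qquad\lambda_i\le\eta .
\end{equation}

\step{3} We now prove \eqref{Yrate}. There are progressively measurable processes $a$ and $\beta$, bounded by $\kappa$, such that
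\[
f(s,X_s,Y_s,Z_s)-f(s,X_s,\tY_s,\tZ_s)=a_s(Y_s-\tY_s)+\beta_s\cdot(Z_s-\tZ_s).
\]
Let $Q$ be the Girsanov measure under which $B^Q=B-\int_0^\cdot\beta_sds$ is a Brownian motion. The process $\Theta=Y-\tY-\rho$ satisfies
\[
d\Theta_s=-a_s(\Theta_s+\rho_s)\,ds-dK_s+d\tK_s+(Z_s-\tZ_s)\,dB^Q_s .
\]
The stochastic integral is a $Q$-martingale, because $Z-\tZ$ and $dQ/dP$ are square-integrable under $P$.
Fix $t<T$ and let $\Gamma_s=\exp\int_t^sa_r\,dr$. For every stopping time $\tau$ with values in $[t,T]$,
\begin{equation}\label{linear}
\Theta_t=E^Q\Big[\Gamma_\tau\Theta_\tau+\int_t^\tau\Gamma_sa_s\rho_s\,ds+\int_t^\tau\Gamma_s\,dK_s-\int_{(t,\tau]}\Gamma_s\,d\tK_s\,\Big|\,\cF_t\Big].
\end{equation}

Take first $\tau=\inf\{s\ge t:Y_s=L_s\}\wedge T$. Then $K_\tau=K_t$ by \eqref{flat}, and $\Theta_\tau\le\eta+\rho_*$ by \eqref{eta}. Hence $\Theta_t\le CE^Q[\eta+\rho_*|\cF_t]$.

Take next for $\tau$ the first $t_i>t$ with $\lambda_i>0$, and $\tau=T$ if there is none. On $(t,\tau]$ the process $\tK$ can only move at $\tau$, so
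\[
\Gamma_\tau\Theta_\tau-\int_{(t,\tau]}\Gamma_s\,d\tK_s=\Gamma_\tau(Y_\tau-\tY_{\tau-}-\rho_\tau)\ge-C(\eta+\rho_*).
\]
Here we used \eqref{eta} and
\begin{equation}\label{dominates}
Y_\tau\ge L_\tau\one_{\{\tau<T\}}+h(X_T)\one_{\{\tau=T\}}.
\end{equation}
Hence $\Theta_t\ge-CE^Q[\eta+\rho_*|\cF_t]$.

Since $\beta$ is bounded, the Cauchy--Schwarz inequality turns these two bounds into
\[
|Y_t-\tY_t|\le\rho_*+C\,E\big[(\eta+\rho_*)^2\,\big|\,\cF_t\big]^{1/2}.
\]
By right-continuity and \eqref{eta}, this holds for all $t\in[0,T]$ simultaneously. Doob's inequality in $L^{p/2}$ and \eqref{rho} yield
\begin{equation}\label{supY}
\|(Y-\tY)_*\|_p\le C_p\e\wg{x}.
\end{equation}
As $|\oY_i-\tY_{t_i}|\le\eta$, we obtain \eqref{Yrate}.

\step{4} Finally we prove \eqref{Zrate}. The total variation of the finite variation part of $Y-\tY$ is at most
\[
\mathcal V=\int_0^T\big(|f(s,X_s,Y_s,Z_s)|+|\tilde f_s|\big)\,ds+K_T+\tK_T .
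\]
Expressing $\tK_T$ through \eqref{interp} and using \eqref{apriori}, \eqref{bounds} and \eqref{C0}, we get $\|\mathcal V\|_2\le C\wg{x}$. It\^o's formula for $(Y-\tY)^2$ and \eqref{supY} give
\[
E\int_0^T|Z_t-\tZ_t|^2dt\le E|Y_T-\tY_T|^2+2E\big[(Y-\tY)_*\mathcal V\big]\le C\e\wg{x}^2 .
\]
Together with Corollary \ref{cor:Ztilde}, this proves \eqref{Zrate}. \eop

The next corollary extends the path regularity estimates of \cite{MZ} and \cite{BC} to all Lipschitz obstacles.

\begin{cor}\label{cor:reg}
Let $\check Z_i=\D^{-1}E_i\int_{t_i}^{t_{i+1}}Z_t\,dt$. Then $\displaystyle E\sum_{i<n}\int_{t_i}^{t_{i+1}}|Z_t-\check Z_i|^2dt\le C\wg{x}^2\D^{1/2}$.
\end{cor}

\pf Among $\cF_{t_i}$-measurable variables, $\check Z_i$ minimizes the $i$-th term. So the claim follows from \eqref{Zrate}. \eop

\begin{rem}
The scheme is often written implicitly in $y$. For $\kappa\D\le1/2$, the implicit scheme is \eqref{scheme} with the generator $f^\D$ defined by
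$f^\D=f(t,x,y+\D f^\D,z)$. This generator satisfies (H2) with constant $2\kappa$, and $|f^\D-f|\le2\kappa\D|f|$. By the stability estimate of \cite[Proposition 3.6]{EKPPQ}, the solutions
of the two RBSDEs differ by $O(\D\wg{x})$ in $L^2$. So Theorem \ref{thm:main} with $p=2$ also holds for the implicit scheme.
\end{rem}

\section{Optimal Stopping and the Obstacle Problem}

Let $(X^{t,x},Y^{t,x},Z^{t,x},K^{t,x})$ solve \eqref{SDE}--\eqref{flat} on $[t,T]$ with $X^{t,x}_t=x$, and put $u(t,x)=Y^{t,x}_t$. Recall that $Y^{t,x}_s=u(s,X^{t,x}_s)$ and
that $u$ is a viscosity solution of
\begin{equation}\label{PDE}
\min\Big\{u-l,\ -\partial_tu-\tfrac12\mathrm{trace}(\sigma\sigma^TD_x^2u)-b\cdot\nabla_xu-f(t,x,u,\sigma^T\nabla_xu)\Big\}=0,\qquad u(T,\cdot)=h;
\end{equation}
see \cite[Section 8]{EKPPQ}.

\begin{cor}\label{cor:PDE}
For all $i$ and $x$, $|u(t_i,x)-u_i(x)|\le C\wg{x}\D^{1/2}$. Moreover, $u(t,\cdot)$ is $C$-Lipschitz for every $t$.
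\end{cor}

\pf Apply Theorem \ref{thm:main} on $[t_i,T]$. Applied on $[t,T]$, it shows that $u(t,\cdot)$ is a pointwise limit of functions that satisfy \eqref{lip}. \eop

Let $R_t=l(t,X_t)\one_{\{t<T\}}+h(X_T)\one_{\{t=T\}}$ be the reward process. For a stopping time $\tau\le T$, the $f$-evaluation $\mathcal E^f_{0,\tau}[R_\tau]$ is the initial value of the
solution $(Y^\tau,Z^\tau)$ of the non-reflected BSDE on $[0,\tau]$ with generator $f$ and terminal value $R_\tau$. By the comparison theorem and \eqref{flat},
$Y_0=\sup_\tau\mathcal E^f_{0,\tau}[R_\tau]$. The scheme provides the stopping rule
\[
\tau^n=\inf\{t_i:\lambda_i>0\}\wedge T .
\]

\begin{cor}
$0\le Y_0-\mathcal E^f_{0,\tau^n}[R_{\tau^n}]\le C\wg{x}\D^{1/2}$.
\end{cor}

\pf If $\lambda_0>0$, then $\mathcal E^f_{0,\tau^n}[R_{\tau^n}]=l(0,x)=\oY_0$ and \eqref{Yrate} applies. Otherwise $\tau^n$ is the second stopping time in Step 3 of the proof of Theorem \ref{thm:main}, for $t=0$.
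The lower bound obtained there used only the equation on $[0,\tau^n]$ and \eqref{dominates}. So it applies to $(Y^{\tau^n},Z^{\tau^n},0)$ in place of $(Y,Z,K)$, and gives
$Y^{\tau^n}_0\ge\oY_0-C\e\wg{x}$. We conclude by \eqref{Yrate}. \eop

\section{Quadratic Generators}\label{sec:quad}

In this section we replace (H2) by

\smallskip\noindent{\bf (H2$'$)} $|\sigma|\le\kappa$, and
\begin{align*}
|f(t,x,y,z)-f(t',x',y',z)|&\le\kappa(1+|z|^2)\big(|t-t'|^{1/2}+|x-x'|\big)+\kappa|y-y'|,\\
|f(t,x,y,z)-f(t,x,y,z')|&\le\kappa(1+|z|+|z'|)\,|z-z'| .
\end{align*}
The functions $b$, $l$ and $h$ may still be unbounded. Let $\pi_M$ be the projection of $\R^d$ onto the ball of radius $M$, and put $f^M(t,x,y,z)=f(t,x,y,\pi_Mz)$.
Then $f^M$ satisfies (H2$'$) with the same $\kappa$. It also satisfies (H2), with a constant that depends on $M$.

\begin{thm}\label{thm:quad}
Assume (H1) and (H2$'$). There is a constant $M_0$, depending only on $\kappa,T,d,k$, such that:

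\smallskip\noindent (i) The RBSDE has exactly one solution with $Y_*\in L^2$ and $Z$ bounded. It satisfies $|Z|\le M_0$, $dt\otimes dP$-a.e.

\smallskip\noindent (ii) For every $M\ge M_0$, the scheme \eqref{scheme} with generator $f^M$ converges to this solution, and the estimates of Theorem \ref{thm:main} and Corollaries \ref{cor:reg}
and \ref{cor:PDE} hold with constants that also depend on $M$.
\end{thm}

We use two facts on BMO martingales; see \cite[p.~29 and Theorem 3.1]{Kaz}. Suppose that $E[\int_s^T|\beta_r|^2dr\,|\,\cF_s]\le A$ for all $s$. Then $E[(\int_0^T|\beta_r|^2dr)^m]\le m!A^m$ for all integers $m\ge1$.
Moreover, there are constants $q>1$ and $A'$, depending only on $A$, such that the stochastic exponential of $\int\beta\,dB$ at time $T$ has $L^q$-norm at most $A'$.

\pf It suffices to show that the solution with generator $f^M$ satisfies $|Z|\le M_0$, with $M_0$ independent of $M$. For $M\ge M_0$ it then solves the original equation, and (ii) follows from the previous sections.
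Uniqueness holds because any two solutions with bounded $Z$ solve a common truncated equation.

So fix $M$, write $f$ for $f^M$, and let $u$ be the corresponding function. Below, $C$ does not depend on $M$, while $C_M$ may.
By Corollary \ref{cor:PDE}, $\Lambda=\sup_t\mathrm{Lip}(u(t,\cdot))\le C_M$.

\step{1} We have $|Z|\le\kappa\Lambda$. Indeed, since $Y=u(\cdot,X)$, the conditional variance of $Y_{r'}$ given $\cF_r$ is at most $\Lambda^2E[|X_{r'}-X_r|^2|\cF_r]$ for $r<r'$.
Sum this over a partition of $[s,s']$, condition on $\cF_s$, and let the mesh tend to $0$. The finite variation parts of $X$ and $Y$ are continuous with square-integrable variation, so in the limit
\[
E\Big[\int_s^{s'}|Z_r|^2dr\,\Big|\,\cF_s\Big]\le\Lambda^2\kappa^2(s'-s).
\]
As $s<s'$ are arbitrary, the claim follows. It remains to prove that $\Lambda\le C$.

We shall use the following observation. Let $X,X'$ be two forward processes on $[t,T]$, with corresponding solutions $(Y,Z,K)$ and $(Y',Z',K')$. Put
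\[
\delta Y=Y-Y',\quad\delta Z=Z-Z',\quad\delta f=f(\cdot,X,Y,Z)-f(\cdot,X',Y',Z'),\quad\Xi=(X-X')_*,
\]
and $\tau=\inf\{s\ge t:Y_s=l(s,X_s)\}\wedge T$. On $[t,\tau]$ the process $K$ is constant, so Tanaka's formula gives there
\begin{equation}\label{tanaka}
d(\delta Y)^+\ge\one_{\{\delta Y>0\}}\big(-\delta f\,ds+\delta Z\,dB\big),\qquad(\delta Y_\tau)^+\le\kappa\Xi .
\end{equation}

\step{2} Let $v$ be the analogue of $u$ for $\sigma\equiv0$. The corresponding solution is deterministic, has $Z$-component $0$, and involves only $f(\cdot,\cdot,\cdot,0)$.
Hence $v(t,\cdot)$ is $C$-Lipschitz. We claim that
\begin{equation}\label{uv}
|u-v|\le C .
\end{equation}
Let $X=X^{t,x}$, and let $X'$ be the noiseless path from $(t,x)$. By Gronwall's inequality, $\Xi\le e^{\kappa T}(\int_t^\cdot\sigma\,dB)_*$. As $\sigma$ is bounded, $E[e^{p\Xi}]\le C_p$ for all $p$. Since $Z'=0$,
\begin{equation}\label{df}
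|\delta f|\le\kappa\big(1+|X-X'|+|\delta Y|\big)+2\kappa|Z|^2 .
\end{equation}
Let
\[
H_s=e^{\kappa(s-t)}(\delta Y_s)^++\kappa\int_t^se^{\kappa(r-t)}\big(1+|X_r-X'_r|\big)\,dr .
\]
By \eqref{tanaka}, \eqref{df} and It\^o's formula, $e^{4\kappa H}$ is a local submartingale on $[t,\tau]$. It is a true submartingale, since $u$ and $v$ are Lipschitz in $x$ and $\Xi$ has all exponential moments.
Thus $e^{4\kappa(\delta Y_t)^+}\le E[e^{C(1+\Xi)}]\le C$, which shows that $u-v\le C$. Exchanging the roles of $X$ and $X'$ proves \eqref{uv}.

\step{3} Still with $X=X^{t,x}$, we claim that
\begin{equation}\label{BMO}
E\Big[\int_{s\wedge\tau}^\tau|Z_r|^2dr\,\Big|\,\cF_s\Big]\le C,\qquad s\in[t,T].
\end{equation}
We argue conditionally on $\cF_s$, on the event $\{s<\tau\}$, and take for $X'$ the noiseless path from $(s,X_s)$. By \eqref{uv} and the Lipschitz continuity of $v$, $|\delta Y|\le C(1+\Xi)$.
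On $[s,\tau]$ we have $d\,\delta Y=-\delta f\,dr+dK'+Z\,dB$. With $c=4\kappa+2$, It\^o's formula and \eqref{df} give
\[
de^{c\,\delta Y}\ge ce^{c\,\delta Y}\Big(\big(|Z|^2-C(1+\Xi)\big)\,dr+Z\,dB\Big).
\]
So $J=\int_s^\tau e^{c\,\delta Y}|Z|^2dr$ satisfies $J\le Ce^{C\Xi}+|\int_s^\tau e^{c\,\delta Y}Z\,dB|$. It follows that
\[
E[J^2|\cF_s]\le C+CE[e^{C\Xi}J|\cF_s].
\]
The left side is finite by Step 1, so it is at most $C$. Since $\int_s^\tau|Z|^2dr\le Ce^{C\Xi}J$, we obtain \eqref{BMO}.

\step{4} Now let $X=X^{t,x}$ and $X'=X^{t,x'}$. Then $\|\Xi\|_p\le C_p|x-x'|$ and $|\delta Y|\le\Lambda\Xi$. By (H2$'$),
\[
\delta f\le\kappa(1+|Z|^2)\Xi+\kappa|\delta Y|+\kappa(1+2|Z|)|\delta Z|+\kappa|\delta Z|^2 .
\]
Let $Q$ be the Girsanov measure with the bounded drift $\beta=\kappa(1+2|Z|)\frac{\delta Z}{|\delta Z|}\one_{[t,\tau]}$, where $0/0=0$. From \eqref{tanaka} we get
\[
(\delta Y_t)^+\le CE^Q\Big[\Xi\Big(1+\int_t^\tau|Z_s|^2ds\Big)\Big]+CE^Q\int_t^\tau\one_{\{\delta Y_s>0\}}|\delta Z_s|^2ds .
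\]
By \eqref{BMO}, the two facts recalled above and H\"older's inequality, the first term is at most $C|x-x'|$. For the second, apply It\^o's formula under $Q$ to the square of $(\delta Y)^+$ on $[t,\tau]$.
Since $|\delta f|+|\beta||\delta Z|\le C_M(\Xi+|\delta Z|)$ and $|\delta Y|\le C_M\Xi$, Young's inequality bounds this term by $C_ME^Q[\Xi^2]\le C_M|x-x'|^2$. Hence
\[
u(t,x)-u(t,x')\le C|x-x'|+C_M|x-x'|^2 .
\]
Subdividing the segment from $x$ to $x'$ removes the last term. Therefore $\Lambda\le C$. \eop

\begin{rem}
In Theorem \ref{thm:quad}, $Y_*\le C\wg{X_*}$ has all exponential moments. So, when $f$ also satisfies the growth condition and the convexity or concavity condition of \cite{BY},
the solution approximated here is the unique solution constructed there.
\end{rem}

\section{Sharpness}

Both rates are attained in an example where $X$ is simulated without error.

\begin{prop}\label{prop:sharp}
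Let $k=d=1$, $b=0$, $\sigma=1$, $f=0$, $h(y)=-|y|$, $l(t,y)=-2|y|$ and $x=1$. There is $c>0$ such that, for all large $n$ and all $\cF_{t_i}$-measurable variables $\zeta_i$,
\[
Y_0-\oY_0\ge c\D^{1/2}\qquad\text{and}\qquad E\sum_{i<n}\int_{t_i}^{t_{i+1}}|Z_t-\zeta_i|^2dt\ge c\D^{1/2}.
\]
\end{prop}

\pf Here $X=1+B$ and $\oX_i=X_{t_i}$. By Tanaka's formula, $Y=-|X|$, $Z=-\mathrm{sgn}\,X$, and $K$ is the local time of $X$ at $0$. The constant $c>0$ may change from line to line.

\step{1} The number $\oY_0$ is the value of a discrete optimal stopping problem. Let $N$ be an optimal index, and let $q(y)=E|y+\e G_0|-|y|\ge0$.
Since $|\oX_j|-\sum_{i<j}q(\oX_i)$ is a martingale,
\begin{equation}\label{loss}
Y_0-\oY_0=E\Big[\sum_{i<N}q(\oX_i)+|\oX_N|\one_{\{N<n\}}\Big].
\end{equation}
Let $S$ be the first index with $|\oX_i|\le2\e$, and let $A=\{S<n,\ |\oX_S|\ge\e\}$. Note that $S\ge1$ for large $n$, and that $q\ge c\e$ on $[-2\e,2\e]$.
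On $A$, the expression in brackets in \eqref{loss} is at least $c\e$: if $N\le S$ then $|\oX_N|\ge\e$, and otherwise the sum contains $q(\oX_S)$.

On $\{S\ge i\}$, the conditional density of $\oX_i$ given $\cF_{t_{i-1}}$ is monotone on $[-2\e,2\e]$. Hence $P(A)\ge\frac14P(S<n)$. By the strong Markov property at the first zero of $X$,
\[
P(S<n)\ge P(X\text{ hits }0\text{ before }T/2)\,P(|G_0|\le2)\ge c .
\]
This proves the first inequality.

\step{2} Let $t_i\ge T/2$ and $t\in[t_i+\D/2,t_{i+1}]$. The event $\{|X_{t_i}|\le\e\}$ has probability at least $c\e$. On it, the conditional variance of $\mathrm{sgn}\,X_t$ given $\cF_{t_i}$ is at least $c$.
So $E|Z_t-\zeta_i|^2\ge c\e$. Integrating over these $t$ and summing over these $i$ proves the second inequality. \eop

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:nu}}

Let $\mu=\frac12(\gamma_0+\gamma_1)-\int_0^1\gamma_\theta\,d\theta$. For $j\ge1$, the error formula for the trapezoidal rule gives
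\[
\mu*\gamma_j=\frac12\int_0^1\theta(1-\theta)\,\partial_r^2\gamma_r\big|_{r=j+\theta}\,d\theta .
\]
By scaling, $\int(1+|w|)\,|\mu*\gamma_j|(dw)\le Cj^{-3/2}$. Hence the series $\nu=\frac12\gamma_0+\sum_{j\ge0}\mu*\gamma_j$ converges in total variation, and $|\nu|$ has a finite first moment. Telescoping,
\[
\nu*\gamma_1-\nu=\tfrac12(\gamma_1-\gamma_0)-\mu=\int_0^1\gamma_\theta\,d\theta-\gamma_0 .
\]
\eop

\subsection{Proof of Lemma \ref{lem:garsia}}

The lemma is classical; see \cite[Chapter VI]{DM}. Let $A_j=\sum_{i\le j}e_i$, $A_{-1}=0$ and $A=A_{n-1}$. Then
\[
A^p\le p\sum_iA_i^{p-1}e_i=p\sum_j\big(A_j^{p-1}-A_{j-1}^{p-1}\big)\sum_{i\ge j}e_i .
\]
Each factor $A_j^{p-1}-A_{j-1}^{p-1}$ is non-negative and $\cF_{t_j}$-measurable. So $E[A^p]\le pE[A^{p-1}\Xi]$, and H\"older's inequality completes the proof. \eop

\begin{thebibliography}{99}

\bibitem{BP} {\sc V.~Bally and G.~Pag\`es}, {\em Error analysis of the optimal quantization algorithm for obstacle problems}, Stochastic Process. Appl., 106 (2003), pp.~1--40.

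\bibitem{BY} {\sc E.~Bayraktar and S.~Yao}, {\em Quadratic reflected BSDEs with unbounded obstacles}, Stochastic Process. Appl., 122 (2012), pp.~1155--1203. arXiv:1005.3565.

\bibitem{BC} {\sc B.~Bouchard and J.-F.~Chassagneux}, {\em Discrete-time approximation for continuously and discretely reflected BSDEs}, Stochastic Process. Appl., 118 (2008), pp.~2269--2293.

\bibitem{BT} {\sc B.~Bouchard and N.~Touzi}, {\em Discrete-time approximation and Monte-Carlo simulation of backward stochastic differential equations}, Stochastic Process. Appl., 111 (2004), pp.~175--206.

\bibitem{BR} {\sc P.~Briand and A.~Richou}, {\em On the uniqueness of solutions to quadratic BSDEs with non-convex generators}, arXiv:1801.00157.

\bibitem{CR} {\sc J.-F.~Chassagneux and A.~Richou}, {\em Numerical simulation of quadratic BSDEs}, Ann. Appl. Probab., 26 (2016), pp.~262--304.

\bibitem{DM} {\sc C.~Dellacherie and P.-A.~Meyer}, {\em Probabilities and Potential B}, North-Holland, Amsterdam, 1982.

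\bibitem{EKPPQ} {\sc N.~El~Karoui, C.~Kapoudjian, E.~Pardoux, S.~Peng, and M.~C.~Quenez}, {\em Reflected solutions of backward SDE's, and related obstacle problems for PDE's}, Ann. Probab., 25 (1997), pp.~702--737.

\bibitem{GW} {\sc E.~Gobet and W.~Wang}, {\em Improved convergence rate for reflected BSDEs by penalization method}, preprint.

\bibitem{IdR} {\sc P.~Imkeller and G.~dos Reis}, {\em Path regularity and explicit convergence rate for BSDE with truncated quadratic growth}, Stochastic Process. Appl., 120 (2010), pp.~348--379.

\bibitem{Kaz} {\sc N.~Kazamaki}, {\em Continuous Exponential Martingales and BMO}, Lecture Notes in Math. 1579, Springer, Berlin, 1994.

\bibitem{KP} {\sc P.~E.~Kloeden and E.~Platen}, {\em Numerical Solution of Stochastic Differential Equations}, Springer, Berlin, 1992.

\bibitem{KLQT} {\sc M.~Kobylanski, J.-P.~Lepeltier, M.~C.~Quenez, and S.~Torres}, {\em Reflected BSDE with superlinear quadratic coefficient}, Probab. Math. Statist., 22 (2002), pp.~51--83.

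\bibitem{MZ} {\sc J.~Ma and J.~Zhang}, {\em Representations and regularities for solutions to BSDEs with reflections}, Stochastic Process. Appl., 115 (2005), pp.~539--569.

\bibitem{Richou} {\sc A.~Richou}, {\em Markovian quadratic and superquadratic BSDEs with an unbounded terminal condition}, Stochastic Process. Appl., 122 (2012), pp.~3173--3208.

\bibitem{SLT} {\sc D.~Sun, G.~Liang, and S.~Tang}, {\em Quantitative stability and numerical analysis of Markovian quadratic BSDEs with reflection}, Probab. Uncertain. Quant. Risk, 7 (2022), pp.~13--30.

\bibitem{Zhang} {\sc J.~Zhang}, {\em A numerical scheme for BSDEs}, Ann. Appl. Probab., 14 (2004), pp.~459--488.

\end{thebibliography}

\end{document}
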